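\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{question}[teo]{Question}
\newtheorem{example}[teo]{Example}
\newtheorem{say}[teo]{}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dv}{div}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\p{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}

\begin{document}

\title{On pairs of lattice polytopes with different normal fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

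\begin{abstract}
Oda asked whether sections of an ample and a nef line bundle multiply surjectively on a smooth toric variety. On singular toric varieties this fails, and one would like to know how much positivity restores it. We show that for nef divisors $L$ and $N$ on any complete toric variety, multiplication is surjective if both have degree at least $\kappa(N)$ on each invariant curve on which $N$ is positive. The bound on $L$ is optimal for every value of the Iitaka dimension $\kappa(N)$. We deduce sharp freeness theorems of Fujita type for direct images under toric contractions. The proof combines a nonvanishing theorem for adjoint divisors with a degree argument.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A pair of lattice polytopes $P,Q\subset\R^n$ has the \emph{integer decomposition property} if
\begin{equation}\label{idp}
(P+Q)\cap\Z^n\ =\ (P\cap\Z^n)+(Q\cap\Z^n).
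\end{equation}
If $P$ and $Q$ are the polytopes of nef Cartier divisors $L$ and $N$ on a complete toric variety $X$, then \eqref{idp} says that the multiplication map
$$
\mu_{L,N}:\ H^0(X,L)\otimes H^0(X,N)\ \longrightarrow\ H^0(X,L+N)
$$
is surjective. Oda \cite{Oda} asked whether this always holds when $X$ is smooth and $L$ is ample. Ampleness of $L$ forces the normal fan of $P$ to refine that of $Q$, but the two fans may be very different, and $Q$ may have smaller dimension than $P$.

For surfaces the answer is yes, by Fakhruddin \cite{Fa}, and Haase, Nill, Paffenholz and Santos \cite{HNPS} showed that smoothness is not needed there. For smooth threefolds, the case $P=Q$ has recently been settled; see \cite{CL}, which shortens a proof made available by Micha{\l}ek. On singular varieties of dimension $n\geq3$, surjectivity can fail even when $L=N$ is ample.

For a single polytope, it is known that a bounded amount of positivity repairs this failure. If $P$ is an $n$-dimensional lattice polytope, then $(kP,P)$ satisfies \eqref{idp} for $k\geq n-1$ (\cite{EW}, \cite{BGT}). Gubeladze \cite{Gu} proved that $(kP,P)$ satisfies \eqref{idp} for all $k\geq 1$ if the edges of $P$ have lattice length at least $4n(n+1)$. Haase and Hofmann \cite{HH} lowered this to $2n(n+1)$, which is the bound recorded in the recent account \cite{HHu}. For two different polytopes they obtained the following.

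\begin{teo}[\cite{HH}]\label{thm:HH}
Let $P,Q\subset\R^n$ be $n$-dimensional lattice polytopes such that the normal fan of $P$ refines that of $Q$. Suppose that each edge of $P$ is at least $n$ times as long as the corresponding face of $Q$. Then
\begin{equation}\label{cover}
P+Q\ =\ P+(Q\cap\Z^n).
\end{equation}
\end{teo}

Clearly \eqref{cover} implies \eqref{idp}. The hypothesis of Theorem~\ref{thm:HH} compares $P$ with $Q$: it says that $L-nN$ is nef. So it leaves open the uniform version of Oda's problem. Is there a constant $c$, depending only on the dimension, such that $\mu_{cL,cN}$ is surjective for all ample $L$ and nef $N$ on all toric varieties? If so, how positive does $L$ have to be?

We answer both questions. The threshold turns out to be the dimension of $Q$, and only the edges of $P$ that correspond to edges of $Q$ matter. For a linear functional $u$, write $P^u$ for the face of $P$ on which $u$ is minimal.

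\begin{de}\label{def:long}
Let $Q\subset\R^n$ be a lattice polytope, and let $P\subset\R^n$ be any polytope.

We say that $P$ is \emph{$s$-long along $Q$} if, whenever $Q^u$ is an edge with primitive direction vector $b$, the face $P^u$ contains a translate of the segment $[0,sb]$.

We say that $Q$ is \emph{deep} if $q+b_1+\dots+b_g\in Q$ whenever $q$ is a vertex of $Q$ and $b_1,\dots,b_g$ are linearly independent primitive vectors along edges leaving $q$.
\end{de}

For smooth polytopes, the second notion is the deep smoothness of \cite{CPS}. By Lemma~\ref{lem:deep}, an $r$-dimensional lattice polytope is deep if its edges have lattice length at least $r$. It is also deep if it is smooth and has no triangular faces. We can now state the main theorem.

\begin{teo}\label{mainthm}
Let $Q\subset\R^n$ be a deep lattice polytope of dimension $r$, and let $P\subset\R^n$ be a polytope that is $r$-long along $Q$. Then $P+Q=P+(Q\cap\Z^n)$.
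\end{teo}

\begin{cor}\label{cor:mult}
Let $L$ and $N$ be nef Cartier divisors on a complete toric variety $X$, and let $r=\kappa(N)$. Suppose that
$$
L\cdot C\geq r\qquad\text{and}\qquad N\cdot C\geq r
$$
for every invariant curve $C$ with $N\cdot C>0$. Then $\mu_{L,N}$ is surjective. In particular, if $L$ is any ample divisor and $N$ is any nef divisor, then $\mu_{aL,bN}$ is surjective for all integers $a,b\geq\kappa(N)$.

The condition $N\cdot C\geq r$ can be omitted if the polytope of $N$ is smooth and has no triangular faces.
\end{cor}

Letting $N$ grow, we obtain statements about $L$ alone.

\begin{cor}\label{cor:free}
Let $f:X\to Y$ be a toric morphism from a complete toric variety onto an $r$-dimensional projective toric variety, with $f_*\cO_X=\cO_Y$. Let $L$ be a nef Cartier divisor on $X$.
\begin{enumerate}
\item[{\rm (i)}] If $L\cdot C\geq r$ for every invariant curve $C$ not contracted by $f$, then $f_*\cO_X(L)$ is globally generated.
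\item[{\rm (ii)}] If $L\cdot C\geq r+1$ for every such curve, then $f_*\cO_X(K_X+L)$ is globally generated.
\end{enumerate}
\end{cor}

Part (ii) is a relative form of the toric case of Fujita's freeness conjecture, for which see \cite{Mu}, \cite{Fu} and \cite{Pa06}. There is no assumption on the singularities, on flatness, or on the dimension of the fibers.

Example~\ref{sharp} shows that, for every $r\geq1$, the bounds imposed on $P$ and on $L$ in these three statements are optimal. This remains so however large $Q$ is taken to be.

To prove Theorem~\ref{mainthm} we must find a lattice point in $Q\cap(x-P)$ for each $x\in P+Q$. We view lattice points as sections of an adjoint divisor. Nadel vanishing then shows that every translate of a Minkowski average of lattice parallelepipeds contains one. When the fans differ, there is no reason for $Q\cap(x-P)$ to contain such an average of dimension $r$. We therefore work on all faces $G$ of $Q$ at once. Each face gives a \emph{convex} set $W_G$ of points $x$ for which the method succeeds inside $G$. We show that these sets meet along every flag of faces, and a degree argument then forces them to cover $P+Q$.

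The use of an isolated point of a multiplier ideal to produce sections is standard (see \cite[Chapter 10]{La}). Lazarsfeld, Pareschi and Popa \cite{LPP} applied it at the origin of an abelian variety to study multiplication maps. In the toric setting, Payne \cite{Pa09} related multiplication maps to covering properties of polytopes through Frobenius splittings of the diagonal.

Our results do not settle Oda's original question, in which $L$ is only assumed to be ample. We also do not know whether the assumption on $Q$ is needed.

\begin{question}\label{q}
Does Theorem~\ref{mainthm} hold for every $r$-dimensional lattice polytope $Q$?
\end{question}

\begin{rem}
For full-dimensional lattice polytopes, Theorems~\ref{thm:HH} and~\ref{mainthm} answer Question~\ref{q} at the two opposite extremes. The first applies when all edges of $Q$ have length one, and the second when they all have length at least $r$.
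\end{rem}

\medskip
\noindent{\bf Notation and conventions.}
Our reference for toric varieties is \cite{CLS}. Faces of a polytope are nonempty, and include the polytope itself. Lengths of edges are lattice lengths. A lattice polytope is called smooth if it is smooth with respect to the lattice in its affine span. We write $\Delta_r=\Conv(0,e_1,\dots,e_r)$, and $\Newt(h)$ for the Newton polytope of a Laurent polynomial $h$. Varieties are defined over $\C$. For a finite poset $\cK$, we denote by $|\cK|$ the geometric realization of its complex of chains.

\section{Preliminaries}

\subsection{Faces of Minkowski sums}\label{sub:mink}

Let $P,Q\subset\R^n$ be polytopes and $S=P+Q$. Then $S^u=P^u+Q^u$ for every functional $u$, and the normal fan of $S$ refines that of $Q$. Hence $Q^u$ depends only on the face $F=S^u$. We denote it by $Q_F$. If $F'\subset F$, then $Q_{F'}\subset Q_F$. We will also use that
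\begin{equation}\label{perturb}
P^{u+\varepsilon w}\ =\ (P^u)^w
\end{equation}
for any functionals $u,w$ and all sufficiently small $\varepsilon>0$.

\begin{say}[The toric dictionary]\label{dictionary}
Let $L$ and $N$ be invariant nef Cartier divisors on a complete $n$-dimensional toric variety $X_\Sigma$, with polytopes $P$ and $Q$. The lattice points of $P$ index a basis of $H^0(X,L)$, and the lattice points in the interior of $P$ in $\R^n$ index a basis of $H^0(X,K_X+L)$. The polytope of $L+N$ is $P+Q$, and $\kappa(N)=\dim Q$. If $\tau\in\Sigma$ has dimension $n-1$ and $u'$ lies in its relative interior, then $P^{u'}$ is a segment parallel to $\tau^\perp$ of length $L\cdot V(\tau)$, possibly zero. The same holds for $Q$ and $N$.

Suppose that $L\cdot C\geq s$ for every invariant curve $C$ with $N\cdot C>0$. We claim that $P$ is $s$-long along $Q$. Let $Q^u=e$ be an edge. Its normal cone is a union of $(n-1)$-dimensional cones of $\Sigma$, and one of them, say $\tau$, contains $u$. For $u'$ in the relative interior of $\tau$ we have $Q^{u'}=e$ and $P^{u'}\subset P^u$. Thus $N\cdot V(\tau)$ is the length of $e$, which is positive. So $P^{u'}$ is a segment parallel to $e$ of length at least $s$, as claimed.
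\end{say}

\subsection{Multiplier ideals and adjoint divisors}\label{sub:adj}

Let $\Gamma$ be an effective $\Q$-divisor on a smooth variety $V$ of dimension $g$, with multiplier ideal $\cJ(\Gamma)$. The pair $(V,\Gamma)$ is klt exactly when $\cJ(\Gamma)=\cO_V$. We need three standard facts.
\begin{enumerate}
\item[(a)] If $\Gamma$ has multiplicity at least $g$ at a point, then $\cJ(\Gamma)$ is nontrivial at that point \cite[Proposition 9.3.2]{La}.
\item[(b)] If $H$ is a general member of a base point free linear system and $0\leq c<1$, then $\cJ(\Gamma+cH)=\cJ(\Gamma)$ \cite[Example 9.2.29]{La}.
\item[(c)] (Nadel vanishing.) If $V$ is projective, $B$ is an integral divisor and $B-\Gamma$ is nef and big, then $H^1\big(V,\cO_V(K_V+B)\otimes\cJ(\Gamma)\big)=0$ \cite[Theorem 9.4.8]{La}.
\end{enumerate}

On a torus, (c) produces lattice points.

\begin{lemma}\label{lem:nadel}
Let $h_1,\dots,h_m$ be nonzero Laurent polynomials on $T=(\C^*)^g$, let $c_1,\dots,c_m$ be positive rational numbers, and set $\Gamma=\sum c_j\dv(h_j)$. Suppose that the zero locus of $\cJ(\Gamma)$ in $T$ has an isolated point. Then, for every $g$-dimensional rational polytope $A\subset\R^g$, the polytope
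$$
R\ =\ A+\sum_j c_j\Newt(h_j)
$$
contains a lattice point.
\end{lemma}

\begin{proof}
Let $V\supset T$ be a smooth projective toric variety whose fan refines the normal fan of $R$. Denote its primitive ray generators by $\eta_i$ and its invariant prime divisors by $V_i$. For a rational polytope $B$ put $D_B=-\sum_i\min\langle\eta_i,B\rangle\,V_i$. This is additive in $B$, and $D_A$ is nef and big.

The order of $h_j$ along $V_i$ is $\min\langle\eta_i,\Newt(h_j)\rangle$. So the closure $\overline\Gamma$ of $\Gamma$ in $V$ is $\Q$-linearly equivalent to $\sum c_jD_{\Newt(h_j)}=D_R-D_A$. The divisor
$$
E\ =\ \overline\Gamma+\lceil D_R\rceil-D_R
$$
is effective, restricts to $\Gamma$ on $T$, and satisfies $\lceil D_R\rceil-E\sim_\Q D_A$.

Let $Z\subset V$ be the subscheme defined by $\cJ(E)$. By (c), every section of $K_V+\lceil D_R\rceil$ on $Z$ extends to $V$. Since $Z$ has an isolated point, it follows that $H^0(V,K_V+\lceil D_R\rceil)\neq0$. Writing $D_R=\sum a_iV_i$, we obtain $y\in\Z^g$ with
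$$
\langle\eta_i,y\rangle\ \geq\ 1-\lceil a_i\rceil\ >\ -a_i\qquad\text{for all } i.
$$
Hence $y\in R$.
\end{proof}

\subsection{Extremal rays and deep polytopes}

Let $Y$ be a smooth projective toric variety. By \cite{Reid}, each extremal ray of its Mori cone is spanned by a line $C$ in an invariant subvariety isomorphic to $\p^k$, for some $k\geq1$, with the following property. Exactly $k+1$ invariant prime divisors of $Y$ have positive degree on $C$. Each of them has degree one, and they have no point in common.

\begin{lemma}\label{lem:deep}
An $r$-dimensional lattice polytope $Q$ is deep in each of the following cases.
\begin{enumerate}
\item[{\rm (i)}] All edges of $Q$ have length at least $r$.
\item[{\rm (ii)}] $Q$ is smooth and, for each $k$, every face of $Q$ that is a $k$-dimensional simplex has edges of length at least $k$. This holds in particular if $Q$ is smooth and has no triangular faces.
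\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ and $b_1,\dots,b_g$ be as in Definition~\ref{def:long}, so that $g\leq r$. In case (i), the point $q+\sum b_i$ is a convex combination of $q$ and the points $q+rb_i\in Q$.

In case (ii), let $(Y,A)$ be the smooth polarized toric variety of $Q$. The primitive edge vectors at $q$ form the basis dual to the facet normals at $q$. Let $D$ be the sum of the $g$ invariant divisors whose normals are dual to $b_1,\dots,b_g$. These divisors have a common point. So, for a line $C\subset\p^k$ as above, at most $k$ of them are positive on $C$, and $D\cdot C\leq k$. The face of $Q$ corresponding to this $\p^k$ is a simplex with edges of length $A\cdot C$, whence $A\cdot C\geq k$. Therefore $A-D$ is nef. Its polytope is contained in $Q$, and its vertex associated to the normal cone of $q$ is $q+\sum b_i$.
\end{proof}

\section{Averages of Parallelepipeds}

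This section constructs the convex sets $W_G$ and shows that they meet along flags.

\begin{de}
Let $\Lambda$ be a lattice of rank $g$, and let $U$ be the real vector space that it spans. A \emph{lattice parallelepiped} is a set $\Pi=\sum_{i=1}^g[0,b_i]$, where $b_1,\dots,b_g\in\Lambda$ are linearly independent. A \emph{$\Lambda$-cell} is a translate of a Minkowski sum $\sum_{j=1}^m\lambda_j\Pi_j$, where the $\Pi_j$ are lattice parallelepipeds, $\lambda_j\geq0$ and $\sum\lambda_j=1$. For $g=0$, a $\Lambda$-cell is a point.
\end{de}

\begin{prop}\label{prop:cell}
Every $\Lambda$-cell in $U$ contains a point of $\Lambda$.
\end{prop}

\begin{proof}
We may assume that $\Lambda=\Z^g$ with $g\geq1$. Write the cell as $z+Z$, where $Z=\sum\lambda_j\Pi_j$. With the $\Pi_j$ fixed, the conclusion is a closed condition on $(z,\lambda)$. So we may assume that $z$ is rational and that the $\lambda_j$ are positive and rational.

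Let $b_{j1},\dots,b_{jg}$ be the vectors spanning $\Pi_j$, and consider on $T=(\C^*)^g$ the Laurent polynomial
$$
h_j\ =\ \prod_{i=1}^g\big(t^{b_{ji}}-1\big).
$$
Its Newton polytope is $\Pi_j$. The characters $t^{b_{j1}},\dots,t^{b_{jg}}$ define an \'etale map $T\to T$. Hence $\dv(h_j)$ is a reduced divisor with simple normal crossings, and it has multiplicity $g$ at the identity $\mathbf 1\in T$. In particular $(T,\dv(h_j))$ is log canonical.

Fix a rational number $\varepsilon$ with $0<\varepsilon<1/g$, and put
$$
\Gamma_0\ =\ (1-\varepsilon)\sum_j\lambda_j\dv(h_j).
$$
The log discrepancy of a divisor over $T$ is an affine function of the boundary. It is nonnegative for each boundary $\dv(h_j)$, and positive for the zero boundary. Thus $(T,\Gamma_0)$ is klt.

Let $h$ be a general linear combination of $t_1-1,\dots,t_g-1$, and set $\Gamma=\Gamma_0+g\varepsilon\dv(h)$. The functions $t_i-1$ have no common zero on $T\setminus\{\mathbf 1\}$, so $\cJ(\Gamma)$ is trivial there by (b) of Section~\ref{sub:adj}. The multiplicity of $\Gamma$ at $\mathbf 1$ is $(1-\varepsilon)g+g\varepsilon=g$. By (a), the zero locus of $\cJ(\Gamma)$ is therefore exactly $\{\mathbf 1\}$.

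Now apply Lemma~\ref{lem:nadel} with $A=z+\varepsilon\Delta_g$. Since $\Newt(h)\subset\Delta_g$, we find a lattice point in
$$
z+(1-\varepsilon)Z+(g+1)\varepsilon\Delta_g .
$$
These sets are uniformly bounded. So a single lattice point belongs to them for a sequence of values of $\varepsilon$ tending to zero, and this point lies in $z+Z$.
\end{proof}

For the next definition and the two statements that follow it, let $Q\subset\R^n$ be an $r$-dimensional lattice polytope and let $P\subset\R^n$ be a polytope.

\begin{de}
For a face $G$ of $Q$, let $\Lambda_G\subset\Z^n$ be the lattice of integral vectors parallel to $G$. Set
$$
W_G\ =\ \big\{x\in\R^n\ \big|\ \text{there is a $\Lambda_G$-cell } Z\subset G \text{ with } x-Z\subset P\big\}.
$$
\end{de}

For instance, if $q$ is a vertex, then $W_q=P+q$.

\begin{lemma}\label{lem:W}
The set $W_G$ is convex, and $W_G\subset P+(Q\cap\Z^n)$.
\end{lemma}

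\begin{proof}
Let $x,x'\in W_G$, with cells $Z,Z'$, and let $0\leq s\leq1$. Then $Z''=sZ+(1-s)Z'$ is a $\Lambda_G$-cell. As $G$ and $P$ are convex, we have $Z''\subset G$ and $sx+(1-s)x'-Z''\subset P$. This proves convexity.

The affine span of $G$ contains a lattice point, which we take as the origin. By Proposition~\ref{prop:cell}, there is a lattice point $y\in Z\subset Q$. Then $x-y\in P$.
\end{proof}

The hypotheses of Theorem~\ref{mainthm} are used only in the next statement.

\begin{prop}\label{prop:flag}
Suppose that $r\geq1$, that $Q$ is deep, and that $P$ is $r$-long along $Q$. Let $F$ be a face of $P+Q$, and let $c$ be a chain of faces of $Q_F$. Then
$$
F\cap\bigcap_{G\in c}W_G\ \neq\ \varnothing .
$$
\end{prop}

\begin{proof}
Write $F=P^u+Q^u$. Enlarging $c$, we may assume that it is a complete flag
$$
\{q\}=G_0\subset G_1\subset\dots\subset G_k=Q^u,\qquad \dim G_i=i,\quad k\leq r.
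$$
For $1\leq i\leq k$, choose an edge $E_i$ of $G_i$ through $q$ that is not contained in $G_{i-1}$. Let $b_i$ be the primitive vector along $E_i$ leaving $q$. For each $g\leq k$, the vectors $b_1,\dots,b_g$ are linearly independent and lie in $\Lambda_{G_g}$. Hence
$$
Z_g\ =\ q+\sum_{i=1}^g[0,b_i]
$$
is a $\Lambda_{G_g}$-cell. Its vertices lie in $Q$, because $Q$ is deep. It also lies in the affine span of $G_g$. Therefore $Z_g\subset G_g$.

Next we place a translate of $Z_k$ inside $P^u$. Choose $w_i$ with $(Q^u)^{w_i}=E_i$. By \eqref{perturb}, for small $\varepsilon>0$ we have $Q^{u+\varepsilon w_i}=E_i$ and $P^{u+\varepsilon w_i}\subset P^u$. As $P$ is $r$-long along $Q$, there is a point $p_i$ with $[p_i,p_i+rb_i]\subset P^u$. Pick any $p_0\in P^u$, and set
$$
p\ =\ \frac{r-k}{r}\,p_0+\frac1r\sum_{i=1}^kp_i .
$$
For $s_1,\dots,s_k\in[0,1]$, convexity gives
\begin{equation}\label{inP}
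p+\sum_{i=1}^ks_ib_i\ =\ \frac{r-k}{r}\,p_0+\frac1r\sum_{i=1}^k(p_i+s_irb_i)\ \in\ P^u .
\end{equation}

Now put $x=p+b_1+\dots+b_k+q$. By \eqref{inP}, $x\in P^u+q\subset F$. Moreover, for every $g\leq k$,
$$
x-Z_g\ \subset\ p+\sum_{i=1}^k[0,b_i]\ \subset\ P .
$$
So $x\in W_{G_g}$ for all $g$.
\end{proof}

The following example shows that the bound $r$ used in \eqref{inP} cannot be improved.

\begin{example}\label{sharp}
Let $r,k\geq1$. In $\R^r\times\R$ consider $w=(1,\dots,1,r+1)$ and the lattice polytopes
$$
Q\ =\ k\Delta_r\times\{0\},\qquad P\ =\ \big((r-1)\Delta_r\times\{0\}\big)+[0,w].
$$
Then $P$ is $(r-1)$-long along $Q$, and $Q$ is deep for $k\geq r$. We call the last coordinate the height. The slice of $P$ at height one is given by
$$
y_i\geq\frac1{r+1}\quad(1\leq i\leq r),\qquad \sum_{i=1}^ry_i\ \leq\ r-1+\frac r{r+1}.
$$
An integral solution would satisfy both $\sum y_i\geq r$ and $\sum y_i<r$. So $P$ has no lattice point at height one. On the other hand, $P+Q$ contains the lattice point $(1,\dots,1,1)$. Since $Q$ lies at height zero, both \eqref{idp} and \eqref{cover} fail, for every $k$.

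Let $X$ be the toric variety of the prism $P+Q$, and let $L$ and $N$ be the divisors of $P$ and $Q$. There is a toric contraction $f:X\to\p^r$ with $\cO_X(N)=f^*\cO(k)$. The divisor $L$ is nef, is ample if $r\geq2$, and has degree $r-1$ on each invariant curve not contracted by $f$. We have just seen that $\mu_{L,N}$ is not surjective. The sheaf $f_*\cO_X(L)$ is graded by height. Its summand of height one has no global sections, but it is nonzero, since it acquires a section after twisting by $\cO(k)$. Hence $f_*\cO_X(L)$ is not globally generated.

Finally, the identity of $\p^r$ with $\cO(L)=\cO(r)$ shows that the bound in Corollary~\ref{cor:free}(ii) is optimal.
\end{example}

\section{Proof of Theorem \ref{mainthm}}

The case $r=0$ is trivial, so assume that $r\geq1$. Put $S=P+Q$. By Lemma~\ref{lem:W}, it is enough to show that the sets $W_G$ cover $S$. We construct a surjective map $S\to S$ whose image lies in their union.

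Let $\cK$ be the set of pairs $(F,c)$, where $F$ is a face of $S$ and $c$ is a nonempty chain of faces of $Q_F$. Order it by
$$
(F',c')\leq(F,c)\quad\Longleftrightarrow\quad F'\subset F\ \text{ and }\ c'\subset c .
$$
For a face $F$ of $S$, let $\cK_F$ be the subposet of pairs $(F',c)$ with $F'\subset F$.

\medskip
{\it Step 1. There is a continuous map $\varphi:|\cK|\to S\cap\bigcup_GW_G$ such that $\varphi(|\cK_F|)\subset F$ for every face $F$.}

By Proposition~\ref{prop:flag}, for each $(F,c)\in\cK$ we can choose a point
$$
\varphi(F,c)\ \in\ F\cap\bigcap_{G\in c}W_G .
$$
Extend $\varphi$ affinely over the simplices of $|\cK|$. Consider a simplex
$$
(F_0,c_0)<(F_1,c_1)<\dots<(F_m,c_m),
$$
and pick $G\in c_0$. Then $G$ belongs to every $c_i$, and $F_m$ contains every $F_i$. So all vertices of the simplex are sent to $F_m\cap W_G$. This set is convex by Lemma~\ref{lem:W}, and hence contains the image of the whole simplex. Both assertions follow.

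\medskip
{\it Step 2. Each $|\cK_F|$ is contractible.}

If $F'\subset F$, then $Q_{F'}$ is a face of $Q_F$. So $\rho(F',c)=(F,c)$ defines an order-preserving map $\rho:\cK_F\to\cK_F$ with $\rho\geq\mathrm{id}$. Comparable order-preserving maps induce homotopic maps on realizations (see \cite[Section 10]{Bj}). It therefore suffices to show that the image of $\rho$ has contractible realization.

This image is the poset of nonempty chains of faces of $Q_F$. Its realization is the barycentric subdivision of the realization of the face poset of $Q_F$. The latter is a cone, since the face poset has the greatest element $Q_F$.

\medskip
{\it Step 3. There is a continuous map $\psi:S\to|\cK|$ such that $\psi(F)\subset|\cK_F|$ for every face $F$.}

This is the usual carrier construction, by induction on $\dim F$. Send each vertex $v$ of $S$ to a point of $|\cK_v|$. Suppose that $\psi$ has been defined on the proper faces of $F$. It maps the sphere $\partial F$ into $|\cK_F|$, because $\cK_{F'}\subset\cK_F$ for $F'\subset F$. By Step 2, it extends to a map $F\to|\cK_F|$.

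\medskip
{\it Step 4. The map $\theta=\varphi\circ\psi:S\to S$ is surjective.}

By Steps 1 and 3, $\theta$ maps each face of $S$ into itself. The straight-line homotopy from $\theta$ to the identity therefore preserves the relative boundary $\partial S$. In particular, $\theta|_{\partial S}:\partial S\to\partial S$ is not null-homotopic. If $\theta$ missed a point of the relative interior of $S$, then radial projection from that point would extend $\theta|_{\partial S}$ to a map $S\to\partial S$, which is impossible. So the image of $\theta$ contains the relative interior of $S$. Being compact, it equals $S$.

\medskip
By Step 1, the image of $\theta$ lies in $\bigcup_GW_G$. This proves the theorem. \hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
We may take $L$ and $N$ to be invariant, with polytopes $P$ and $Q$. By paragraph~\ref{dictionary}, $\dim Q=r$ and $P$ is $r$-long along $Q$. The lengths of the edges of $Q$ are among the positive numbers $N\cdot C$. Under either hypothesis on $N$, Lemma~\ref{lem:deep} shows that $Q$ is deep. Theorem~\ref{mainthm} now gives \eqref{cover}, and hence \eqref{idp}.
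\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Let $\mathcal F$ be the direct image in question, and let $A$ be an ample invariant Cartier divisor on $Y$. Choose $m>r$ such that $\mathcal F(mA)$ is globally generated. It is enough to prove that
\begin{equation}\label{last}
H^0(Y,\mathcal F)\otimes H^0(Y,mA)\ \longrightarrow\ H^0\big(Y,\mathcal F(mA)\big)
\end{equation}
is surjective, since then $H^0(Y,\mathcal F)\otimes\cO_Y(mA)\to\mathcal F(mA)$ is surjective as well.

Set $N=f^*(mA)$. Then $\kappa(N)=r$, and $H^0(X,N)=H^0(Y,mA)$ because $f_*\cO_X=\cO_Y$. Also, $N\cdot C=0$ if $C$ is contracted by $f$, and $N\cdot C\geq m$ otherwise. In case (i), the map \eqref{last} is $\mu_{L,N}$, and Corollary~\ref{cor:mult} applies.

In case (ii), let $P$ and $Q$ be the polytopes of $L$ and $N$. By paragraph~\ref{dictionary}, $P$ is $(r+1)$-long along $Q$. In particular $\dim(P+Q)=\dim P$. If $P$ is not full-dimensional, then the target of \eqref{last} is zero. Otherwise, we apply Theorem~\ref{mainthm} to $\frac r{r+1}P$ and the deep polytope $Q$, and obtain
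\begin{align*}
\Int(P+Q)\ &=\ \Int\Big(\frac1{r+1}P\Big)+\frac r{r+1}P+Q\\
&=\ \Int\Big(\frac1{r+1}P\Big)+\frac r{r+1}P+(Q\cap\Z^n)\ =\ \Int(P)+(Q\cap\Z^n).
\end{align*}
Taking lattice points on both sides shows that \eqref{last} is surjective.
\end{proof}

\end{document}
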